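# The gamma gerbe from divisors and duplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felder, Henriques, Rossi and Zhu proved that the elliptic gamma function is a component of a meromorphic section of an $SL_3(\mathbb Z)\ltimes\mathbb Z^3$-equivariant holomorphic gerbe. We prove this in one page by counting zeros. We then reverse the usual order of argument and deduce the explicit cocycle and the hermitian structure from the theorem, using a duplication formula and the Herglotz trick. No modular identity is assumed, either for the gamma function or for the theta function.

## 1. Statement and previous work

### 1.1. Definitions

Write $e(u)=e^{2\pi iu}$ and $\mathbb N=\{0,1,2,\dots\}$. For $\operatorname{Im}\tau<0<\operatorname{Im}\sigma$, the theta function and the elliptic gamma function are
$$
\theta_0(u,\sigma)=\prod_{k\in\mathbb N}\bigl(1-e(u+k\sigma)\bigr)\bigl(1-e(-u+(k+1)\sigma)\bigr),
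$$
$$
\Gamma(u,\tau,\sigma)=\prod_{j,k\in\mathbb N}\frac{1-e(u-(j+1)\tau+k\sigma)}{1-e(-u-j\tau+(k+1)\sigma)}.
$$

We recall the objects of [FHRZ]. Let $L=\mathbb Z^3$ be the lattice of integer rows. The letters $a,b,c$ denote primitive integer columns, and $\mathbf e_1,\mathbf e_2,\mathbf e_3$ are the standard ones. The cross product of two columns is a row, and conversely.

Let $X$ be the manifold of points $y=[w:x]\in\mathbb{CP}^3$, where $w\in\mathbb C$ and $x$ is a column in $\mathbb C^3\setminus\mathbb C\cdot\mathbb R^3$. An element $g=(M,\mu)$ of $G=SL_3(\mathbb Z)\ltimes L$ acts by
$$
g[w:x]=[w-\mu x:Mx],\qquad ga=Ma,\qquad (g_*f)(y)=f(g^{-1}y).
$$
Put $\xi=\operatorname{Im}x\times\operatorname{Re}x\ne0$. For real rows $\alpha,\beta$ we have
$$
\operatorname{Im}\bigl(\alpha x\,\overline{\beta x}\bigr)=\xi\,(\alpha\times\beta).\tag{1}
$$
The sets $V_a=\{[w:x]:\xi a>0\}$ form an open covering $\mathcal U$ of $X$ with $gV_a=V_{ga}$. By (1), this is the covering of [FHRZ], with $a$ standing for the oriented plane $\{\delta:\delta a=0\}$.

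For primitive $\gamma\in L$ and $S\subset L$ with $S+\gamma=S$, put
$$
\Pi(S,\gamma)=\prod_{\delta\in S/\mathbb Z\gamma}\left(1-e\Bigl(\frac{w-\delta x}{\gamma x}\Bigr)\right).
$$
A *half-lattice with normal $a$* is a set $\{\delta\in L:\delta a>n\}$ with $n\in\mathbb Z$. Write $H_a$ for the one with $n=0$. Suppose $A,B$ are half-lattices with independent normals $a,b$. Let $\gamma=\gamma_{a,b}\in L$ be the primitive positive multiple of $a\times b$, and put
$$
\Gamma_{A,B}=\frac{\Pi(A\setminus B,\gamma)}{\Pi(B\setminus A,-\gamma)}.\tag{2}
$$
The gamma functions of [FHRZ] are $\Gamma_{a,b}=\Gamma_{H_a,H_b}$ and $\Gamma_{a,a}=1$. The case $b=-a$ does not arise, since $V_a\cap V_{-a}=\emptyset$.

Fix any *framing*. This is a choice, for each $a$, of a basis $\alpha_1,\alpha_2,\alpha_3$ of $L$ of determinant $1$ with $\alpha_1a=1$ and $\alpha_2a=\alpha_3a=0$. For $g=(M,\mu)$ put $m=\mu M^{-1}a$ and
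$$
\Delta_a(g)=\prod_{j=0}^{m-1}\theta_{a,j},\qquad
\theta_{a,j}=\theta_0\Bigl(\frac{w+j\alpha_1x}{\alpha_3x},\frac{\alpha_2x}{\alpha_3x}\Bigr).
$$
For $m<0$ the product means $\prod_{j=m}^{-1}\theta_{a,j}^{-1}$.

The differential $\phi=Ds$ of the group–Čech cochain $s=(\Gamma,\Delta)$ has the components
$$
\begin{aligned}
\phi_{a,b,c}&=\frac{\Gamma_{a,b}\,\Gamma_{b,c}}{\Gamma_{a,c}}&&\text{on }V_a\cap V_b\cap V_c,\\
\phi_{a,b}(g)&=\frac{\Delta_a(g)\,\Gamma_{a,b}}{\Delta_b(g)\;g_*\Gamma_{g^{-1}a,g^{-1}b}}&&\text{on }V_a\cap V_b,\\
\phi_a(g,g')&=\frac{\Delta_a(g)\;g_*\Delta_{g^{-1}a}(g')}{\Delta_a(gg')}&&\text{on }V_a.
\end{aligned}\tag{3}
$$

### 1.2. The theorems

The main theorem of [FHRZ] (Theorem 1.1, restated there as Theorem 4.1) is the following.

**Theorem 1.** *The functions $\Gamma_{a,b}$ and $\Delta_a(g)$ are nonzero meromorphic functions on $V_a\cap V_b$ and $V_a$ respectively. They satisfy*
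$$
\Gamma_{a,b}\Gamma_{b,a}=1,\qquad \Gamma_{\mathbf e_1,\mathbf e_2}=\Gamma(w/x_3,\,x_1/x_3,\,x_2/x_3).
$$
*All the functions (3) are holomorphic and nowhere zero. Thus $\phi\in C_G^2(\mathcal U,\mathcal O^\times)$ is a cocycle defining an equivariant holomorphic gerbe $\mathcal G$, and $s$ is a meromorphic section of $\mathcal G$.*

We also prove the refinements given in [FHRZ, Theorems 3.8, 3.10, 8.6 and Propositions 3.14, 6.10]. Put
$$
N(z;x_1,x_2,x_3)=z^3-\tfrac14z\,(x_1^2+x_2^2+x_3^2),
$$
$$
P(w;x_1,x_2,x_3)=\frac{N\bigl(w-\frac12(x_1+x_2+x_3);\,x_1,x_2,x_3\bigr)}{x_1x_2x_3}.
$$
Then $P$ is the Bernoulli polynomial called $P_3=B_{3,3}$ in [FHRZ].

**Theorem 2.**

(a) *Each component of $\phi$ equals $e(-Q/6)$ for some $Q\in\mathbb Q(x)[w]$, homogeneous of degree $0$. For $\phi_{a,b}(g)$ and $\phi_a(g,g')$ we have $\deg_wQ\le2$. The function $\phi_{a,b,c}$ is alternating in $a,b,c$, and equals $1$ if they are dependent. If $\det(a,b,c)>0$, it is given by*
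$$
Q=\sum_\delta P(w+\delta x;\alpha x,\beta x,\gamma x),\qquad(\alpha,\beta,\gamma)=(\gamma_{b,c},\gamma_{c,a},\gamma_{a,b}),
$$
*summed over $\delta\in L$ with $0\le\delta a<\alpha a$, $\ 0\le\delta b<\beta b$, $\ 0\le\delta c<\gamma c$.*

(b) *The gerbe is hermitian: there are explicit positive smooth functions $h_{a,b}=h_{b,a}^{-1}$ on $V_a\cap V_b$ and $h_a(g)$ on $V_a$ with $Dh=|\phi|^{-2}$.*

(c) *On each fibre $\{x=\mathrm{const}\}$, the Dixmier–Douady class of $\mathcal G$ restricts to a generator of $H^3(L,\mathbb Z)\cong\mathbb Z$. Hence it is primitive in $H^3_G(X,\mathbb Z)/\mathrm{torsion}$.*

The computations in [FHRZ] of the rank of $H^3_G(X,\mathbb Z)$ and of the Brauer groups of the fibres are separate results, and are not treated here.

### 1.3. Previous proofs

In [FHRZ], Theorem 1 is proved by computing each function (3) and observing that it is an exponential. The computation uses:

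- the three-term modular relation of Felder and Varchenko [FV1], which is (8) below;
- the transformation law of $\theta_0$ under $SL_2(\mathbb Z)\ltimes\mathbb Z^2$;
- normal forms for pairs $(a,b)$, a case analysis for translations, and a comparison of framings.

The hermitian structure is then verified by a second, longer computation. It also uses the modular invariance of the norm of $\theta_0$.

The shortest proof of the three-term relation that I know deduces it from Jacobi's modular transformation of $\theta_0$, by showing that the ratio of the two sides has three periods ([FV1]; see [G, §2.2] for a recent account). Narukawa [N] extended the relation to higher rank and gave contour integral representations. Lei and Li [LL] derive it by Mellin transforms. Morain [M], building on [N], extends the functions $\Gamma_{a,b}$ and their three-term relations to higher rank and to shifted cones. Arithmetic applications appear in [BCG, G, M]. I know of no earlier proof of Theorems 1 and 2 that does not first establish or quote a modular identity.

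### 1.4. What is new

The theorems are due to [FHRZ]. The contribution here is the proof, which has three steps.

1. Theorem 1 is a telescoping of divisors (§2). It needs none of the inputs listed above, and nothing from the later sections.
2. One elementary uniqueness lemma turns Theorem 1 into the Felder–Varchenko relation. The same lemma gives the hermitian counterpart of that relation (§3).
3. Every component of $\phi$ is a product of functions $\Gamma_{A,B}$ around a closed path of half-lattices (§4). This proves Theorem 2(a) and (b) together. It also gives a finite formula for every component of $\phi$, for all group elements.

Several ingredients are borrowed. The divisors in Lemma 3 appear in [FHRZ, Proposition 3.3 and §5.3], where they serve to identify the gerbe after it has been constructed. The splitting (10) and the generating series in §4.1 follow [FHRZ, Proposition 3.5 and Lemma 8.9]. Multiplication formulas for $\Gamma$ are in [FV2], and normalisation at the centre of symmetry is used in [FV1]. The maximum argument in Lemma 4 is Herglotz's trick for the cotangent [AZ]. Coning off a cycle from a generic vertex is a standard device. Everything we use from these sources is proved below.

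## 2. Proof of Theorem 1

For $\delta\in L$, let $Z_\delta\subset X$ be the smooth hypersurface $w=\delta x$. These hypersurfaces are distinct, and $G$ permutes them:
$$
gZ_\delta=Z_{g\delta},\qquad\text{where } g\delta=(\delta-\mu)M^{-1}.
$$
For $A=H_a$, put
$$
A^g=gH_{g^{-1}a}=\{\delta:\delta a>-m\},\qquad m=\mu M^{-1}a.
$$
For $S\subset L$, write $[S]$ for the formal sum $\sum_{\delta\in S}Z_\delta$. Such sums are added coefficient by coefficient. The sum $[A]$ is not locally finite, but the differences in the next lemma are.

**Lemma 3.**

(i) *For half-lattices $A,B$ with independent normals $a,b$, the function $\Gamma_{A,B}$ is meromorphic on $V_a\cap V_b$, with divisor $[A]-[B]$.*

(ii) *For $A=H_a$, the function $\Delta_a(g)$ is meromorphic on $V_a$, with divisor $[A^g]-[A]$.*

*Proof.* Where $\gamma x\ne0$, the factor $1-e((w-\delta x)/\gamma x)$ has divisor $[\delta+\mathbb Z\gamma]$. So $\Pi(S,\gamma)$ is holomorphic with divisor $[S]$ wherever it converges absolutely and locally uniformly.

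(i) Write $a\times b=r\gamma$ with $r>0$. By (1) and the triple product formula,
$$
r\operatorname{Im}\bigl(\delta x\,\overline{\gamma x}\bigr)=(\xi a)(\delta b)-(\xi b)(\delta a).\tag{4}
$$
On $V_a\cap V_b$ both $\xi a$ and $\xi b$ are positive. In particular $\gamma x\neq0$ there.

The map $\delta\mapsto(\delta a,-\delta b)$ embeds $(A\setminus B)/\mathbb Z\gamma$ in a translate of $\mathbb N^2$. By (4), $\operatorname{Im}((w-\delta x)/\gamma x)$ is an affine function of these two coordinates with positive slopes. Hence $\Pi(A\setminus B,\gamma)$ converges absolutely and locally uniformly, by comparison with a double geometric series. Exchanging $A$ and $B$ handles the denominator of (2). The divisor is $[A\setminus B]-[B\setminus A]=[A]-[B]$.

(ii) Since $\alpha_2\times\alpha_3=a$, formula (1) gives $\operatorname{Im}(\alpha_2x/\alpha_3x)>0$ on $V_a$. So the product $\theta_{a,j}$ converges there. The layer $\{\delta:\delta a=-j\}$ consists of the points $-j\alpha_1+k_2\alpha_2+k_3\alpha_3$ with $k_2,k_3\in\mathbb Z$. Split it into $S_j^-$, where $k_2\le0$, and $S_j^+$, where $k_2>0$. The definition of $\theta_0$ reads
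$$
\theta_{a,j}=\Pi(S_j^-,\alpha_3)\,\Pi(S_j^+,-\alpha_3).\tag{5}
$$
So the divisor of $\theta_{a,j}$ is the whole layer. Summing over $j$ gives (ii), for either sign of $m$. ∎

Now let $A=H_a$, $B=H_b$, $C=H_c$. By Lemma 3 and the rule $gZ_\delta=Z_{g\delta}$, the divisors of the three functions (3) are
$$
\begin{aligned}
&([A]-[B])+([B]-[C])-([A]-[C])=0,\\
&([A^g]-[A])+([A]-[B])-([B^g]-[B])-([A^g]-[B^g])=0,\\
&([A^g]-[A])+([A^{gg'}]-[A^g])-([A^{gg'}]-[A])=0.
\end{aligned}
$$
So these functions are holomorphic and nowhere zero. They form a cocycle because $D\phi=D^2s=1$.

The relation $\Gamma_{A,B}\Gamma_{B,A}=1$ is immediate from (2), since $\gamma_{b,a}=-\gamma_{a,b}$. Finally, for $(a,b)=(\mathbf e_1,\mathbf e_2)$ we have $\gamma=(0,0,1)$. The numerator and denominator of (2) then run over $\delta=(j+1,-k,0)$ and $\delta=(-j,k+1,0)$ with $j,k\in\mathbb N$. This is the product defining $\Gamma(w/x_3,x_1/x_3,x_2/x_3)$. **Theorem 1 is proved.** ∎

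## 3. The three-term relation by duplication

In this section fix $x_1,x_2,x_3\in\mathbb C^\times$ such that $x_1/x_2$, $x_2/x_3$ and $x_3/x_1$ have positive imaginary parts. Any two of the $x_i$ then span $\mathbb C$ over $\mathbb R$. Put
$$
\nabla_if(z)=f(z+x_i/2)-f(z-x_i/2).
$$
Consider the duplication equation
$$
f(2z)=\sum_\eta f(z+\eta),\qquad \eta=\tfrac14(\pm x_1\pm x_2\pm x_3),\tag{6}
$$
where the sum runs over the eight choices of sign.

**Lemma 4.** *Suppose a smooth function $f:\mathbb C\to\mathbb C$ satisfies (6), and $\nabla_i\nabla_jf$ is constant for all $i\ne j$. Then $f=0$.*

*Proof.* Any fourth-order real partial derivative $F$ of $f$ satisfies $16F(2z)=\sum_\eta F(z+\eta)$. Let $K$ be the maximum of $|F|$ on a disc $|z|\le\rho$ with $\rho\ge2\max|\eta|$. Then $16K\le8K$, so $K=0$. Since $\rho$ can be arbitrarily large, $f$ is a polynomial in $\operatorname{Re}z$ and $\operatorname{Im}z$.

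Suppose $f\neq0$, and let $f_d$ be its top homogeneous part, of degree $d$. Equation (6) gives $2^df_d=8f_d$, so $d=3$. Let $\partial_i$ be the real derivative in the direction $x_i$. The linear part of $\nabla_i\nabla_jf$ is $\partial_i\partial_jf_3$, which therefore vanishes for $i\ne j$. So each quadratic form $\partial_if_3$ is constant in two independent directions, and is zero. Hence $f_3=0$, a contradiction. ∎

Since $\sum\eta=\sum\eta^3=0$ and $\sum\eta^2=\frac12(x_1^2+x_2^2+x_3^2)$, we have the polynomial identities
$$
N(2z;x)=\sum_\eta N(z+\eta;x),\qquad \nabla_i\nabla_jN(z;x)=6x_ix_jz.\tag{7}
$$
Put $z=w-\frac12(x_1+x_2+x_3)$, and regard $P=N(z;x)/(x_1x_2x_3)$ as a function of $z$. With $\ell_k(u)=\operatorname{Im}(u/x_k)$, define
$$
R_k(z)=\frac{N\bigl(\ell_k(z);\,\ell_k(x_1),\ell_k(x_2),\ell_k(x_3)\bigr)}{\prod_{j\ne k}\ell_k(x_j)},\qquad k=1,2,3.
$$

**Proposition 5.** *We have*
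$$
\Gamma\Bigl(\frac w{x_3},\frac{x_1}{x_3},\frac{x_2}{x_3}\Bigr)\,
\Gamma\Bigl(\frac w{x_1},\frac{x_2}{x_1},\frac{x_3}{x_1}\Bigr)\,
\Gamma\Bigl(\frac w{x_2},\frac{x_3}{x_2},\frac{x_1}{x_2}\Bigr)=e(-P/6)\tag{8}
$$
*and*
$$
R_1+R_2+R_3=\operatorname{Im}P.\tag{9}
$$

*Proof.* The left side $\Phi(z)$ of (8) is $\phi_{\mathbf e_1,\mathbf e_2,\mathbf e_3}$. By Theorem 1 it is entire and has no zeros, so $\Phi=e(p)$ with $p$ entire. Its first factor is $T(z)/T(-z)$, where
$$
T(z)=\prod_{j,k\in\mathbb N+\frac12}\left(1+e\Bigl(\frac{z-jx_1+kx_2}{x_3}\Bigr)\right).
$$
The other two factors are obtained by permuting the $x_i$ cyclically.

*Normalisation.* At $z=0$ all the exponentials in $T$ have modulus less than $1$, so $T(0)\ne0$ and $\Phi(0)=1$. Choose $p$ with $p(0)=0$. Since $\Phi(z)\Phi(-z)=1$, the function $p$ is odd.

*Duplication.* We have
$$
\bigl(1+e(u+\tfrac14)\bigr)\bigl(1+e(u-\tfrac14)\bigr)=1+e(2u).
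$$
Also, as $j$ runs through $\mathbb N+\frac12$, the numbers $2j\pm\frac12$ run through $\mathbb N+\frac12$ exactly once. These two facts give $\prod_\eta T(z+\eta)=T(2z)$, and hence $\prod_\eta\Phi(z+\eta)=\Phi(2z)$. So $p$ satisfies (6) up to an additive constant. Setting $z=0$ shows that the constant is zero, because $p$ is odd.

*Second differences.* In the following quotient all factors but one cancel:
$$
\frac{T(z+\frac{x_1+x_2}2)\,T(z-\frac{x_1+x_2}2)}{T(z+\frac{x_1-x_2}2)\,T(z-\frac{x_1-x_2}2)}=\frac1{1+e(z/x_3)}.
$$
The second and third factors of $\Phi$ have periods $x_1$ and $x_2$ respectively. Therefore
$$
e(\nabla_1\nabla_2p)=\frac{1+e(-z/x_3)}{1+e(z/x_3)}=e(-z/x_3).
$$
By (7), $\nabla_1\nabla_2P=6z/x_3$. So $\nabla_1\nabla_2(p+P/6)$ is constant, and by cyclic symmetry the same holds for the other pairs. Lemma 4 gives $p+P/6=0$, which is (8).

For (9), note that $\ell_k$ is $\mathbb R$-linear and $\ell_k(x_k)=0$. So $\nabla_kR_k=0$, and by (7) each $R_k$ satisfies (6). Also by (7),
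$$
\nabla_1\nabla_2(R_1+R_2+R_3)=6\ell_3(z)=\nabla_1\nabla_2\operatorname{Im}P,
$$
and similarly for the other pairs. Apply Lemma 4 to $R_1+R_2+R_3-\operatorname{Im}P$. ∎

## 4. Proof of Theorem 2

All our functions are given by expressions $E=\prod(1-e(u))^{\pm1}$. Write $E\doteq E'$ if two such expressions agree factor by factor, after reordering and cancelling. For example, (2) gives
$$
\Gamma_{A,B}\Gamma_{B,A}\doteq1,\qquad g_*\Gamma_{A,B}\doteq\Gamma_{gA,gB}.
$$

Let $A,B,\gamma$ be as in (2). Choose $\alpha,\beta\in L$ with $\alpha b=\beta a=0$ and $\alpha a,\beta b>0$. By (4), $V_a\cap V_b$ is the set where
$$
\operatorname{Im}(\alpha x/\gamma x)<0<\operatorname{Im}(\beta x/\gamma x).
$$
Each coset of $\mathbb Z\alpha+\mathbb Z\beta+\mathbb Z\gamma$ in $L$ has a representative $\delta$ with
$$
\delta\notin A,\qquad \delta+\alpha\in A,\qquad \delta\notin B,\qquad \delta+\beta\in B.
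$$
Then $\delta+k_1\alpha+k_2\beta+k_3\gamma$ lies in $A$ exactly when $k_1>0$, and in $B$ exactly when $k_2>0$. Let $F$ be any system of such representatives. Sorting the factors of (2) by cosets gives the finite product
$$
\Gamma_{A,B}\doteq\prod_{\delta\in F}\Gamma\Bigl(\frac{w-\delta x}{\gamma x},\frac{\alpha x}{\gamma x},\frac{\beta x}{\gamma x}\Bigr).\tag{10}
$$

### 4.1. Weights

To an expression $E=\prod(1-e(u))^{\pm1}$ attach the series
$$
\Theta_E(t)=\sum\pm\exp(-t\operatorname{Im}u),\qquad t>0.
$$
Define the *weight* of $E$ to be $h(E)=\exp(-2\pi\kappa)$, where $\kappa$ is the coefficient of $t$ in the Laurent expansion of $\Theta_E$ at $0$.

In the two basic cases $\Theta_E$ is a sum of geometric series. Put $t_1=\operatorname{Im}\tau$ and $t_2=\operatorname{Im}\sigma$. For $E=\Gamma(u,\tau,\sigma)$, with $\zeta=\operatorname{Im}\bigl(u-\frac{\tau+\sigma}2\bigr)$, we get
$$
\Theta_E=\frac{\sinh(t\zeta)}{2\sinh(tt_1/2)\sinh(tt_2/2)},\qquad
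\kappa=\frac{N(\zeta;t_1,t_2,0)}{3t_1t_2}.\tag{11}
$$
For $E=\theta_0(u,\sigma)$, with $\zeta=\operatorname{Im}\bigl(u-\frac\sigma2\bigr)$, we get
$$
\Theta_E=\frac{\cosh(t\zeta)}{\sinh(tt_2/2)},\qquad \kappa=\frac{\zeta^2}{t_2}-\frac{t_2}{12}.
$$

By (10), every expression we use is a finite product of these two kinds and their inverses. So its series converges absolutely, and its weight is defined, positive and smooth. By construction, $h$ is multiplicative, commutes with $g_*$, and satisfies $h(E)=h(E')$ whenever $E\doteq E'$.

Put $h_{a,b}=h(\Gamma_{a,b})$ and $h_a(g)=h(\Delta_a(g))$. The two basic weights are the functions $h_3$ and $h_2$ of [FHRZ], so this is the metric of [FHRZ, Theorem 8.6].

Call $E$ *unitary* if $h(E)|E|^2=1$. Theorem 2(b) says exactly that the three expressions (3) are unitary. The left side of (8) is unitary. Indeed, by (11) its weight is $\exp\bigl(-\frac{2\pi}3(R_1+R_2+R_3)\bigr)$, its squared modulus is $\exp\bigl(\frac{2\pi}3\operatorname{Im}P\bigr)$, and (9) applies.

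### 4.2. Triangles

Let $A,B,C$ be half-lattices whose normals satisfy $\det(a,b,c)>0$. Put $(\alpha,\beta,\gamma)=(\gamma_{b,c},\gamma_{c,a},\gamma_{a,b})$. These rows are positive multiples of the basis dual to $a,b,c$. So the set
$$
F=\{\delta\in L\setminus(A\cup B\cup C):\ \delta+\alpha\in A,\ \ \delta+\beta\in B,\ \ \delta+\gamma\in C\}
$$
contains exactly one point of each coset of $\mathbb Z\alpha+\mathbb Z\beta+\mathbb Z\gamma$. It can be used in (10) for all three pairs $(A,B)$, $(B,C)$, $(C,A)$. Applying (8) once for each $\delta\in F$ gives, on $V_a\cap V_b\cap V_c$,
$$
\Gamma_{A,B}\Gamma_{B,C}\Gamma_{C,A}=e(-P_{A,B,C}/6),\qquad
P_{A,B,C}=\sum_{\delta\in F}P(w-\delta x;\alpha x,\beta x,\gamma x).\tag{12}
$$
By §4.1, the left side is unitary. For $\det(a,b,c)<0$ the same conclusions hold by inversion, with $P_{A,B,C}=-P_{B,A,C}$.

The number $\#F$ is the index of $\mathbb Z\alpha+\mathbb Z\beta+\mathbb Z\gamma$ in $L$. So the coefficient of $w^3$ in $P_{A,B,C}$ depends only on the normals, and is alternating in them.

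### 4.3. Closed paths

Fix $y_0\in X$, and consider only half-lattices whose normals $a$ satisfy $y_0\in V_a$. A *path* is a sequence $B_0,\dots,B_n$ of these in which consecutive normals are independent. Its *value* is $\prod_{i=1}^n\Gamma_{B_{i-1},B_i}$. We allow $n=0$. Reversing a path inverts its value.

Suppose the path is closed. Choose a half-lattice $O$ whose normal avoids the finitely many planes spanned by consecutive normals. This is possible because the allowed normals are all the primitive vectors of an open half-space. By (12), near $y_0$,
$$
\prod_i\Gamma_{B_{i-1},B_i}\doteq\prod_i\Gamma_{O,B_{i-1}}\Gamma_{B_{i-1},B_i}\Gamma_{B_i,O}
=e\Bigl(-\frac16\sum_iP_{O,B_{i-1},B_i}\Bigr),\tag{13}
$$
and this expression is unitary.

Next we show that each theta function is the value of a path. Let $y_0\in V_a$, and let $\alpha_1,\alpha_2,\alpha_3$ be the framing at $a$. For $k\in\mathbb Z$, define the primitive column $c$ by
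$$
\alpha_1c=k,\qquad\alpha_2c=1,\qquad\alpha_3c=0.
$$
Then $a\times c=\alpha_3$. Increasing $k$ by $1$ adds $a$ to $c$, so we can fix $k$ with $y_0\in V_c$. Put
$$
A_j=\{\delta:\delta a>-j\},\qquad C_j=\{\delta:\delta c>-jk\}.
$$
The layer $A_{j+1}\setminus A_j=S_j^-\sqcup S_j^+$ meets $C_j$ exactly in $S_j^+$. So (2) and (5) give
$$
\theta_{a,j}\doteq\Gamma_{A_{j+1},C_j}\,\Gamma_{C_j,A_j}.
$$
Concatenating these paths, or their reverses if $m<0$, shows that $\Delta_a(g)$ is, factor by factor, the value of a path from $A_m=A^g$ to $A_0=A$, where $A=H_a$.

Apply this to $\Delta_{g^{-1}a}(g')$ at the point $g^{-1}y_0$, and move the path by $g$. This shows that $g_*\Delta_{g^{-1}a}(g')$ is the value of a path from $A^{gg'}$ to $A^g$.

**Proof of (b).** Use the notation of §2. Near any point of their domains, the three expressions (3) are, factor by factor, the values of the closed paths
$$
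A\to B\to C\to A,\qquad
A^g\to A\to B\to B^g\to A^g,\qquad
A^{gg'}\to A^g\to A\to A^{gg'}.
$$
Here each arrow is a single step, an empty path, or one of the paths just constructed, possibly reversed. By (13), all three expressions are unitary. ∎

**Proof of (a).** For $\phi_{a,b}(g)$ and $\phi_a(g,g')$, formula (13) gives the required $Q$ near a chosen point $y_0$. In these two closed paths the steps can be paired so that paired steps have the same two normals in opposite order. So the terms in $w^3$ cancel.

The domains $V_a$ and $V_a\cap V_b$ are products of copies of $\mathbb C$ and half-planes, hence connected. Thus the identity $dQ=-\frac3{\pi i}\,d\phi/\phi$ extends to the whole domain. It follows that $Q$ has no poles there and that $\phi=e(-Q/6)$ throughout.

The function $\phi_{a,b,c}=\Gamma_{a,b}\Gamma_{b,c}\Gamma_{c,a}$ is alternating by inversion. For $\det(a,b,c)>0$, the stated formula is (12) with $\delta$ replaced by $-\delta$.

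It remains to treat distinct dependent $a,b,c$ with $V_a\cap V_b\cap V_c\neq\emptyset$. These vectors lie in an open half-plane, so we may assume that $b$ is a positive combination of $a$ and $c$. Then $\gamma_{a,b}=\gamma_{b,c}=\gamma_{a,c}$ and $A\cap C\subset B\subset A\cup C$. Hence
$$
A\setminus C=(A\setminus B)\sqcup(B\setminus C),\qquad C\setminus A=(C\setminus B)\sqcup(B\setminus A),
$$
and (2) gives $\phi_{a,b,c}=1$. ∎

*Remark.* The ratio of the functions $\theta_{a,0}$ for two different framings is also the value of a closed path. So the modular transformation law of $\theta_0$ and the invariance of its norm, both inputs in [FHRZ], follow from (13).

### 4.4. The Dixmier–Douady class

**Proof of (c).** Restrict to a fibre $\mathbb C\subset V_a$ and to the subgroup $L\subset G$. Write $\phi_a(\mu,\nu)=e(q(\mu,\nu))$ with $q(\mu,\nu)$ entire in $w$. The restricted class in $H^3_L(\mathbb C,\mathbb Z)=H^3(L,\mathbb Z)$ is represented, up to sign, by the integer cocycle
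$$
\lambda_*q(\mu,\nu)-q(\lambda+\mu,\nu)+q(\lambda,\mu+\nu)-q(\lambda,\mu).
$$
Its value on the fundamental class of $L$ is the alternating sum over the six orderings $(\lambda,\mu,\nu)$ of $\alpha_1,\alpha_2,\alpha_3$. The two middle terms cancel in this sum, leaving
$$
\sum\operatorname{sign}(\lambda,\mu,\nu)\,(\lambda_*-1)\,q(\mu,\nu).\tag{14}
$$

The product defining $\theta_0$ gives $\theta_0(u+1,\sigma)=\theta_0(u,\sigma)$ and $\theta_0(u+\sigma,\sigma)=-e(-u)\theta_0(u,\sigma)$. So for $i\ne j$ we have $\phi_a(\alpha_i,\alpha_j)=1$, with the single exception
$$
\phi_a(\alpha_2,\alpha_1)=-e(-w/\alpha_3x).
$$
Hence (14) equals $\pm\bigl((\alpha_3)_*-1\bigr)(w/\alpha_3x)=\pm1$. Restriction is therefore a homomorphism $H^3_G(X,\mathbb Z)\to\mathbb Z$ sending the class to $\pm1$, and the class is primitive modulo torsion. ∎

## References

[AZ] M. Aigner and G. M. Ziegler, *Proofs from THE BOOK*, Springer, chapter "Cotangent and the Herglotz trick".

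[BCG] N. Bergeron, P. Charollois and L. E. García, *Elliptic units for complex cubic fields*, arXiv:2311.04110.

[FHRZ] G. Felder, A. Henriques, C. A. Rossi and C. Zhu, *A gerbe for the elliptic gamma function*, Duke Math. J. 141 (2008), 1–74. Numbering follows arXiv:math/0601337.

[FV1] G. Felder and A. Varchenko, *The elliptic gamma function and $SL(3,\mathbb Z)\ltimes\mathbb Z^3$*, Adv. Math. 156 (2000), 44–76.

[FV2] G. Felder and A. Varchenko, *Multiplication formulas for the elliptic gamma function*, arXiv:math/0212155.

[G] T. Gray, *Cocycle relations and elliptic gamma values*, arXiv:2610.10365.

[LL] Y. Lei and T. Li, *Mellin space reflections, modularity of elliptic Gamma functions and beyond*, arXiv:2608.24083.

[M] P. L. L. Morain, *Geometric families of multiple elliptic Gamma functions and arithmetic applications, I, II*, arXiv:2510.16515 and arXiv:2602.06561.

[N] A. Narukawa, *The modular properties and the integral representations of the multiple elliptic gamma functions*, Adv. Math. 189 (2004), 247–267.
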